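# Short proofs of the massively parallel approximation schemes for Euclidean MST and transportation cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andoni, Nikolov, Onak and Yaroslavtsev gave constant-round, linear-space parallel algorithms that $(1+\varepsilon)$-approximate the Euclidean minimum spanning tree (MST) and the transportation cost. We give short proofs of both theorems. For the MST, we round the edge weights so that an exact minimum spanning tree splits into small independent problems, and the algorithm becomes two sorts. For transportation, we pass to the dual, where the analysis becomes two short inductions.

## 1. Results and previous work

We use the massively parallel (MPC) model of [1]. There are $O(n/s)$ machines with $O(s)$ words each, where $s\le n$. In one round, each machine computes locally and then sends and receives $O(s)$ words. A word holds a coordinate or an $O(\log n)$-bit integer, and word operations take unit time.

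Throughout, the dimension $d$ is fixed, $|\cdot|$ is the Euclidean norm, $0<\varepsilon\le 1/2$, and $\lambda=\log_s n$. Constants may depend on $d$ and on the exponent in the bound $U=n^{O(1)}$ below.

**Theorem 1 (spanning tree).** There is a constant $c_1$ such that the following holds for $s\ge(\lambda/\varepsilon)^{c_1}$. Given $n$ points in $\mathbb R^d$, an MPC algorithm outputs a spanning tree in $O(\lambda)$ rounds, using $O(s\,\varepsilon^{-d}\log^2 s)$ time per machine per round. The tree has length at most $(1+\varepsilon)$ times the minimum, both in expectation and with probability $1-s^{-\Omega(1)}$.

In the transportation problem, each point $p$ has an integer supply $b(p)$, and $\sum_p b(p)=0$. A *plan* ships amounts $\pi_{pq}\ge0$ from positive to negative points so that the net outflow of each $p$ is $b(p)$. Its cost is $\sum\pi_{pq}|p-q|$. The earth-mover distance is the case $b=\pm1$.

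**Theorem 2 (transportation).** There is a constant $c_2$ such that the following holds for $s\ge(\lambda/\varepsilon)^{c_2(\lambda/\varepsilon)^d}$. Given $n$ points in $\mathbb R^d$ with $|b(p)|\le U=n^{O(1)}$, an MPC algorithm estimates the minimum cost within a factor $1\pm\varepsilon$ with probability at least $9/10$. It uses $O(\lambda^2)$ rounds and $O(s^2)$ time per machine per round.

### Previous results

Theorems 1 and 2 contain the two main theorems of [1].

- Theorem 3.1 of [1] has the hypothesis of Theorem 1. It gives $\lambda^{O(1)}$ rounds and local time $O(n_u\varepsilon^{-d}\log^{O(1)}n_u)$, where $n_u$ is a machine's input size, here $\Theta(s)$. The approximation is proved in expectation.
- Theorem 4.1 of [1] is stated for $d=2$, with $\lambda^{O(1)}$ rounds and polynomial local time. The approximation is proved with constant probability. It assumes $s\ge(\log n)^{(\lambda/\varepsilon)^{c}}$ for a large constant $c$, which implies our hypothesis.

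Later MPC algorithms for the MST make different trade-offs. Chang and Zheng [5] compute the exact tree for $d=2$, using Delaunay triangulations, planar separators and graph drawing. Gan, Wirth and Zhang [8] obtain edge-wise guarantees but need $s>n^{(d+1)/(d+2)}$. Oh and Shin [14] obtain $1+\varepsilon$ in general metrics with $\tilde O(n^2)$ total space, and a constant factor in high dimension, improving on [11]. For transportation there are near-linear sequential algorithms [7, 12], but they do not give the round bound. I know of no proof of either theorem of [1] at full strength other than the original.

### What is new

The contribution is the proofs. The sharper bounds are by-products.

**MST.** The algorithm of [1] passes labelled nets up a tree of cells. It is compared with Kruskal's algorithm edge by edge, in three cases. It also needs dynamic nearest-neighbour and chromatic closest-pair structures, and a load-balancing theorem. Our output is *exactly* a minimum spanning tree for explicit weights, and no subproblem uses the answer of another. None of those ingredients is needed.

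**Transportation.** The proof in [1] defines a recursive portal metric and a flow network for each cell. It proves an exact recursion by flow decomposition, then a multiplicative rounding lemma, then a convex-envelope lemma. We tabulate dual potentials instead of flows. Potentials have bounded oscillation on a cell, so they can be rounded additively, and their constraints survive averaging. These two facts replace all of those steps.

We do not reprove the doubling-metric extension or the lower bounds of [1].

### Borrowed ideas

Charging additive errors to a randomly shifted grid follows Arora [2]; see also [16]. From [1] we keep grids of high arity, modified edge weights, convex combinations of table entries inside a linear program, and lazy evaluation of sparse cells. Threshold graphs are standard [6]. Jayaram et al. [11] use them to treat scales in parallel, and also delete edges that cross a coarser grid. Reading a quadtree off a sorted order comes from [3]. Approximating Lipschitz functions by finitely many step functions is classical [13].

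## 2. Preliminaries

**MPC primitives.** Sorting, prefix sums and maxima of $O(n)$ constant-size records, and broadcasting one record, take $O(\lambda)$ rounds with $O(s\log s)$ local time per round [9, 10]. If every key occurs in $O(s)$ records, we can therefore *group by key*: sort, then move all records of each key to the first machine that holds one of them.

**Grids.** For a power of two $h$, an *$h$-cell* is a cube $h(a+[0,1)^d)$ with $a\in\mathbb Z^d$. A cell is *nonempty* if it contains an input point. Let $\chi_h(p,q)$ be $1$ if $p$ and $q$ lie in different $h$-cells, and $0$ otherwise.

Both algorithms round the input $P$ to $\mathbb Z^d$. They then *shift* it by a uniformly random vector in $\{0,\dots,\Delta-1\}^d$, where $\Delta$ is a power of two. For $1\le h\le\Delta$, coordinate $i$ separates $p$ from $q$ with probability at most $|p_i-q_i|/h$. Hence

$$\mathbb E\,\chi_h(p,q)\le d\,|p-q|/h. \tag{1}$$

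In each section, $\mathrm{OPT}$ denotes the optimum of the problem at hand.

## 3. Proof of Theorem 1

Let $r=\lceil c/\varepsilon\rceil$ for a large constant $c$. Let $k$ be the largest power of two with $k^{4d}\le s$. Let $L$ be least with $\Delta:=k^L\ge nk$. Then $L=O(\lambda)$, and $Lr^2\le\sqrt k$ if $c_1$ is large.

If all points coincide, output any path. Otherwise translate and scale so that $[0,\Delta]^d$ is a smallest enclosing axis-parallel cube, and round to the nearest lattice points. Then $\mathrm{OPT}\ge\Delta\ge nr^2$. Rounding changes the length of any spanning tree by at most $dn=O(\mathrm{OPT}/r)$, so it suffices to treat the rounded multiset. Shift it, so that $P\subset[0,2\Delta)^d$.

### 3.1 The weights

Let $\delta_h(p,q)$ be the distance between the $h$-cells of $p$ and $q$. It is nonincreasing in $h$, and

$$\delta_h(p,q)\le|p-q|\le\delta_h(p,q)+2dh. \tag{2}$$

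Say that $h\in\{2,4,\dots,\Delta\}$ is in *phase* $j$ if $k^j<h\le k^{j+1}$, so that $0\le j<L$. For such $h$, define a graph $G_h$ on $P$ by

$$pq\in G_h\iff \delta_h(p,q)\le rh\ \text{ and }\ p,q\text{ lie in the same }k^{j+2}\text{-cell}.$$

Let $G_1$ join coincident points. Then $G_1\subseteq G_2\subseteq G_4\subseteq\dots\subseteq G_\Delta$, and $G_\Delta$ is complete.

The *scale* of $pq$ is the least $h$ with $pq\in G_h$. With this $h$, set

$$w(pq)=\max\{\delta_h(p,q),\ rh/2\}\in[rh/2,\ rh].$$

**Lemma 3.** Let $X_{pq}=\sum_{j=1}^{L-1}2rk^j\,\chi_{k^{j+1}}(p,q)$. Then

$$\frac{|p-q|}{1+4d/r}\le w(pq)\le|p-q|+2r+X_{pq}.$$

*Proof.* Let $h$ be the scale of $pq$. The first inequality follows from (2) and $h\le 2w(pq)/r$.

For the second, if $h\le2$ then $w(pq)\le2r$. Otherwise $pq$ fails one of the two conditions defining $G_{h/2}$.

- If it fails the distance condition, then $|p-q|>rh/2$. So $w(pq)\le|p-q|$ by (2).
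- If it fails the cell condition, then the phase changes between $h/2$ and $h$. So $h=2k^j$ for some $1\le j<L$, and $\chi_{k^{j+1}}(p,q)=1$. Hence $w(pq)\le 2rk^j\le X_{pq}$. ∎

Let $T$ be a minimum spanning tree for $w$. Let $T^*$ be a Euclidean minimum spanning tree fixed before the shift, and put $X=\sum_{pq\in T^*}X_{pq}$. Since $w(T)\le w(T^*)$, Lemma 3 gives

$$\operatorname{length}(T)\le(1+4d/r)\,(\mathrm{OPT}+2rn+X).$$

Here $2rn\le2\,\mathrm{OPT}/r$. By (1),

$$\mathbb E X\le \frac{2dLr}{k}\,\mathrm{OPT}\le\frac{2d}{r\sqrt k}\,\mathrm{OPT}.$$

So $\operatorname{length}(T)\le(1+O(1/r))\,\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{OPT}$ in expectation. By Markov's inequality, the same holds with probability at least $1-1/\sqrt k$. It remains to compute $T$.

### 3.2 Computing the tree

Let $F_1$ be any spanning forest of $G_1$. For $h\ge2$, let $F_h$ be any $w$-minimum spanning forest of $G_h$ with the components of $G_{h/2}$ contracted.

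The union of the $F_h$ is a spanning tree whose weight does not depend on these choices. Weights are nondecreasing in the scale, so Kruskal's algorithm, breaking ties by scale, outputs one such union. Hence every such union is a valid $T$, and the forests can be chosen independently.

**Lemma 4.** Let $h$ be in phase $j$, and let $Q$ be a $k^{j+2}$-cell. Let $R$ consist of one input point from each nonempty $(h/2)$-cell in $Q$. Then the part of $F_h$ inside $Q$ can be computed from $R$ alone, in time $O(|R|\,r^d\log s)$ and space $O(s)$.

*Proof.* No edge of $G_h$ leaves $Q$. Points in a common $(h/2)$-cell are adjacent in $G_{h/2}$. The value $\delta_h(p,q)$, and the membership of $pq$ in $G_{h/2}$ and in $G_h$, depend only on the $(h/2)$-cells of $p$ and $q$.

So replacing points by their representatives in $R$ preserves connectivity in $G_{h/2}$. It also turns each edge of $G_h$ between two components into an edge of equal weight between the same components. We may therefore run Kruskal's algorithm on the subgraph induced by $R$, after contracting its $G_{h/2}$-edges.

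Each point of $R$ has $O(r^d)$ neighbours in $R$, found by looking up the nearby cells in a sorted list. There are at most $|R|^2\le k^{4d}\le s$ edges in all. ∎

The *Z-order* is the depth-first order of the quadtree, in which the points of every cell are consecutive. Two points can be compared in this order in constant time [4].

**Algorithm.**

1. Sort $P$ in Z-order.
2. For each consecutive pair $p,q$:
   - If they coincide, output the edge $pq$.
   - For each phase $j$ such that they lie in different $k^j$-cells of one $k^{j+2}$-cell $Q$, emit $p$ and $q$ with key $(j,Q)$.
3. Group by key. For each key $(j,Q)$ and each $h$ in phase $j$, output the part of $F_h$ inside $Q$, using Lemma 4.

**Correctness.** Step 2 outputs $F_1$. Suppose a $k^{j+2}$-cell $Q$ contains $t$ nonempty $k^j$-cells. If $t=1$, then $P\cap Q$ is a clique of $G_{k^j}$, and phase $j$ has nothing to output in $Q$. If $t\ge2$, then exactly $t-1$ consecutive pairs receive the key $(j,Q)$, and they meet all $t$ cells. Since $h/2\ge k^j$ throughout phase $j$, they contain a set $R$ as Lemma 4 requires.

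**Resources.** Each key has at most $2k^{2d}\le s$ records. Each pair is emitted for at most two values of $j$, found by binary search, so there are at most $4n$ records. A machine holds $O(s)$ records and a phase has $\log_2k$ scales, so Step 3 takes time $O(s\,r^d\log^2s)$. The preprocessing and the two sorts take $O(\lambda)$ rounds. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We use three textbook facts.

- Integer supplies admit an integral optimal plan [15].
- A rational linear program can be solved exactly in time polynomial in its bit length [15].
- Kantorovich–Rubinstein duality [17] states that

$$\mathrm{OPT}=\max\Big\{\sum_p b(p)f(p)\ :\ f:\mathbb R^d\to\mathbb R\text{ is 1-Lipschitz}\Big\}. \tag{3}$$

Let $k$ be the largest power of two that is at most $s^\gamma$, for a constant $\gamma>0$ fixed in §4.4. Let $L$ be least with $\Delta:=k^L\ge n^8U$, so $L=O(\lambda)$. Let $m$ be the least power of two that is at least $cL/\varepsilon$, for a large constant $c$. Put $K=(2dm+1)^{m^d}$.

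If $c_2$ is large, the hypothesis gives $m\le K\le k$ and $\log n=\lambda\log s\le\log^2s\le k$. It also makes $n$ larger than any given constant.

### 4.1 Choosing the unit of length

Pick $u$ uniformly from $\{1,\dots,n^3\}^d$, and project each point $p$ to $\langle u,p\rangle/(dn^3)$. This expands no distance.

For $v\neq0$, let $v_i$ be a coordinate of largest absolute value. Once the other coordinates of $u$ are fixed, at most one value of $u_i$ gives $|\langle u,v\rangle|<|v_i|/2$. So with probability at least $1-1/n$, no distance in $P$ shrinks by more than a factor $2d^2n^3\le n^4$. Assume this event.

The optimum $M$ of the projected instance then satisfies $M\le\mathrm{OPT}\le n^4M$. If $t_1\le\dots\le t_n$ are the projections of $p_1,\dots,p_n$, then

$$M=\sum_{i<n}|b(p_1)+\dots+b(p_i)|\,(t_{i+1}-t_i),$$

which sorting and prefix sums compute.

If $M=0$, output $0$. Otherwise scale so that $M=n^3U$, round to the nearest lattice points, and merge coincident points by adding their supplies. This changes $\mathrm{OPT}$ by at most $dnU\le \mathrm{OPT}/n\le\varepsilon\,\mathrm{OPT}/c$. So it suffices to treat the new instance, in which

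$$P\subset\mathbb Z^d,\qquad \sum_p|b(p)|\le nU,\qquad n^3U/2\le\mathrm{OPT}\le2n^7U. \tag{4}$$

Fix an integral optimal plan $\pi$ for the analysis, and then shift $P$.

### 4.2 Tables

A *level-$\ell$ cell* is a nonempty $k^\ell$-cell $C$, where $0\le\ell\le L$. Its *children* are the level-$(\ell-1)$ cells inside it. Write $o_C$ for its lowest corner and $b(C)$ for its total supply.

Divide $C$ into $m^d$ *pixels* of side $k^\ell/m$. Put $\eta_\ell=2dk^\ell/m$, so that a pixel has diameter at most $\eta_\ell/2$.

A *pattern* on $C$ is a function $y:C\to\mathbb R$ that is constant on each pixel, vanishes at $o_C$, and takes values that are multiples of $k^\ell/m$ in $[-dk^\ell,dk^\ell]$. There are at most $K$ patterns.

For every 1-Lipschitz $f$ there is a pattern $f_C$ with

$$|f-f(o_C)-f_C|\le\eta_\ell\quad\text{on }C. \tag{5}$$

To obtain it, evaluate $f-f(o_C)$ at the lowest corner of each pixel and round toward zero.

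We now define a table $V_C(y)\in\mathbb Z\cup\{-\infty\}$, indexed by patterns. Informally, $V_C(y)$ is the best contribution of $C$ to (3) among potentials that look like $y$.

At level $0$, set $V_C\equiv0$. At level $\ell\ge1$, consider the following linear program. For each child $D$, its variables are a real offset $a_D$ and a probability distribution $\mu_D$ on the patterns $z$ with $V_D(z)$ finite. They define a step function $g$ on the union of the children:

$$g=a_D+\sum_z\mu_D(z)\,z\quad\text{on }D.$$

The program is

$$
\begin{aligned}
\text{maximize}\quad&\sum_D\Big(a_D\,b(D)+\sum_z\mu_D(z)V_D(z)\Big)\\
\text{subject to}\quad&|g(x)-y(x)|\le2\eta_\ell, &&\text{(A)}\\
&g(x)-g(x')\le\lceil|x-x'|\rceil+2\eta_{\ell-1}, &&\text{(B)}
\end{aligned}
$$

where $x$ and $x'$ range over the lowest corners of the children's pixels. Both $g$ and $y$ are constant on these pixels, so (A) holds throughout the children. At $x=o_D$ it gives $|a_D|=O(k^\ell)$, so the program is bounded.

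Let $V_C(y)$ be the optimum rounded up to an integer, or $-\infty$ if the program is infeasible. The algorithm outputs

$$Z=\sum_{C\text{ of level }L}\ \max_yV_C(y).$$

### 4.3 Analysis

The first lemma shows that the tables account for every Lipschitz function.

**Lemma 5.** If $f$ is 1-Lipschitz, then $V_C(f_C)\ge\sum_{p\in P\cap C}b(p)\,(f(p)-f(o_C))$.

*Proof.* We use induction on the level. At level $0$ we have $P\cap C=\{o_C\}$, so both sides are $0$.

At level $\ell\ge1$, take $a_D=f(o_D)-f(o_C)$, and let $\mu_D$ be the point mass at $f_D$, whose table entry is finite by induction. By (5) for the children, $g$ is within $\eta_{\ell-1}$ of $f-f(o_C)$. This gives (B). Together with (5) for $C$, it gives (A) for $y=f_C$. By induction, each child $D$ contributes at least $\sum_{p\in P\cap D}b(p)(f(p)-f(o_C))$ to the objective. ∎

The second lemma shows that every finite entry comes from a nearly Lipschitz function. Put

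$$Y_{pq}=11\sum_{i=0}^{L-1}\eta_i\,\chi_{k^i}(p,q).$$

**Lemma 6.** If $C$ has level $\ell$ and $V_C(y)$ is finite, then there is $\varphi:P\cap C\to\mathbb R$ such that

1. $\sum_p b(p)\varphi(p)\ge V_C(y)-\ell\,|P\cap C|$;
2. $|\varphi(p)-y(p)|\le4\eta_\ell$ for all $p$;
3. $\varphi(p)-\varphi(q)\le|p-q|+1+Y_{pq}$ for all $p,q$.

*Proof.* At level $0$, take $\varphi=0$. At level $\ell\ge1$, take an optimal solution of the program. Let $\varphi_{D,z}$ be the functions given by induction, and set

$$\varphi=a_D+\sum_z\mu_D(z)\,\varphi_{D,z}\quad\text{on }P\cap D.$$

Averaging property 1 shows that $\sum b(p)\varphi(p)$ is at least the optimum minus $(\ell-1)|P\cap C|$. Rounding up adds less than $1\le|P\cap C|$, so property 1 holds.

Averaging property 2 gives $|\varphi-g|\le4\eta_{\ell-1}$ on $P\cap C$. By (A), $|\varphi-y|\le4\eta_{\ell-1}+2\eta_\ell\le4\eta_\ell$, so property 2 holds.

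If $p$ and $q$ lie in the same child, property 3 follows by averaging. Otherwise, apply (B) at the corners of their pixels, which are at distance at most $|p-q|+\eta_{\ell-1}$. This gives

$$\varphi(p)-\varphi(q)\le g(p)-g(q)+8\eta_{\ell-1}\le|p-q|+1+11\eta_{\ell-1}.$$

Since $\chi_{k^{\ell-1}}(p,q)=1$, the last term is at most $Y_{pq}$. ∎

We now bound $Z$. As $\pi$ is integral, the pairs it uses have total length at most $\mathrm{OPT}$. By (1) and (4), with probability at least $1-2d/n$, each of these pairs lies inside one level-$L$ cell. Assume this event.

*Lower bound.* Every level-$L$ cell has $b(C)=0$. So Lemma 5, applied to an optimal $f$ in (3), gives $Z\ge\mathrm{OPT}$.

*Upper bound.* Apply Lemma 6 to a maximizing pattern in each level-$L$ cell. This defines $\varphi$ on all of $P$, and

$$Z-Ln\le\sum_pb(p)\varphi(p)=\sum_{p,q}\pi_{pq}\big(\varphi(p)-\varphi(q)\big)\le\mathrm{OPT}+nU+Y,$$

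where $Y=\sum\pi_{pq}Y_{pq}$.

By (1), the unconditional expectation of $Y$ is at most $22d^2L\,\mathrm{OPT}/m$. So $Y\le440d^2(\varepsilon/c)\,\mathrm{OPT}$ with probability at least $19/20$. By (4),

$$Ln+nU\le2n^2U\le4\,\mathrm{OPT}/n\le4(\varepsilon/c)\,\mathrm{OPT}.$$

For large $c$, the total relative error, including that of §4.1, is at most $\varepsilon$. The total failure probability is at most $1/20+(2d+1)/n\le1/10$.

### 4.4 Implementation

Since $|a_D|=O(\Delta)$, induction and (4) bound every finite table entry by $O(LnU\Delta)$ in absolute value. So each program has $k^{O(1)}$ rational coefficients of $O(\log n)=O(k)$ bits. A cell's table can therefore be computed from its children's tables and total supplies in time $k^{O(1)}$.

Define the *message* of a cell $C$ as follows.

- If $C$ has at most $K$ points, the message is the list of those points with their supplies.
- Otherwise it is the table $V_C$ together with $b(C)$, stored as $K$ records.

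A message has no more records than the messages of the cell's children combined. Hence each level has at most $n$ records.

A cell with at most $K$ points has at most $KL$ descendants, so its table can be recomputed from its message in time $k^{O(1)}$. It follows that a cell's message can be computed from its children's messages in time and space $O(k^{c_0})$, for a constant $c_0\ge d+1$ that depends only on $d$. Set $\gamma=1/c_0$, so that this bound is $O(s)$.

The level-$0$ messages are the points themselves. For $\ell=1,\dots,L$, group the level-$(\ell-1)$ messages by parent. Each parent receives at most $k^dK\le s$ records. Each machine then processes its $O(s)$ parents one at a time, in total time $O(s^2)$. Finally, compute $\max_yV_C(y)$ from each level-$L$ message, add the results, and undo the scaling.

This takes $O(L\lambda)=O(\lambda^2)$ rounds and proves Theorem 2. ∎

**Corollary 7** (Theorem 4.2 of [1]). For fixed $\varepsilon$ and $U=n^{O(1)}$, the transportation cost can be approximated within $1\pm\varepsilon$ in randomized sequential time $n^{1+o(1)}$.

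*Proof.* Take $\log s=(\log n)^{(d+1)/(d+2)}$. Then $\lambda=(\log n)^{1/(d+2)}$, so the hypothesis of Theorem 2 holds for large $n$. Simulating all machines takes time $O((n/s)\,s^2\lambda^2)=n^{1+o(1)}$. ∎
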